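\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The Optimal Trade-off Between Mistakes and Time\\ in Language Generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the model of \citet{KM}, an algorithm reads strings from an unknown member $L_i$ of a countable collection of languages, and must eventually produce only unseen strings of $L_i$. It can be judged by when it stops making mistakes, or by how many it makes. \citet{KPR} showed that $O(\log i)$ mistakes always suffice, but that insisting on the known non-uniform generation times can force $\Omega(i)$ mistakes. They asked how the two measures trade off. The question has since been answered for one family of collections.

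We determine the optimal trade-off over all countable collections, including its leading constant. Suppose that the generation time promised to $L_j$ may depend on the first $\phi(j)$ languages, and let $\psi(i)$ count the $j$ with $\phi(j)<i$. Then the optimal mistake bound is $(1+o(1))(\psi(i)+\log_2 i)$ for deterministic algorithms, and $(1+o(1))(\psi(i)+\ln i)$ for randomized ones. In particular, $O(\log i)$ mistakes can be guaranteed exactly when $\phi$ grows at least exponentially. Our algorithm starts from the Pareto-optimal generation times that \citet{CP2} compute by insertion sort, and converts any postponement of these times into a mistake bound.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A language model that is used while it learns will produce some invalid output. We would like it to produce little of it, and to stop early. Language generation in the limit, introduced by \citet{KM} as a relative of the identification problem of \citet{Gold}, lets us ask whether these goals are compatible. An adversary picks a language from a known collection $\mcC=(L_1,L_2,\ldots)$ and reveals its strings one at a time. In every round the algorithm names a string that has not been revealed, and from some round on, these strings must lie in the chosen language. This is possible for every countable collection. It is even possible \emph{non-uniformly}: each $L_i$ can be given a deadline, or generation time, that does not depend on the order of the strings \citep{LRT,CP1}. The deadlines of different languages compete with one another, and \citet{CP2} gave an insertion sort that allocates them Pareto-optimally.

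\citet{KPR} proposed counting invalid outputs instead. They gave an algorithm that makes $O(\log i)$ mistakes on $L_i$. They also found a collection on which the deadlines of \citet{CP1} force $\Omega(i)$ mistakes. They left open how the number of mistakes trades off against the time of the last one (their Section~8, Open Direction~(2)). \citet{LZ} recently solved the special case of deterministic algorithms on \emph{staircase} collections. For general collections, we know of no result that says how much extra time buys how many fewer mistakes.

Our first contribution is such a result. Let $t^\star_i$ be the generation time that insertion sort assigns to $L_i$. We read it as the time from which $L_i$ \emph{can} be served, and choose a later deadline $T_i$ from which it \emph{must} be served. The deadlines then cost $L_i$ about one mistake for each language that must be served before $L_i$ can be.

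\begin{theorem}[Postponing the Pareto-optimal Times]
\label{thm:intro-delay}
Let $\mcC$ be any collection, let $T_i\ge t^\star_i$ be any deadlines, and put $\nu_i=|\{j:T_j<t^\star_i\}|$. Fix $\eps\in(0,1]$ and positive weights $\pi_i$ with $\sum_i\pi_i\le1$. There is a deterministic algorithm that, for every $i$, meets the deadline $T_i$ on $L_i$ and makes at most
\[
(1+\eps)\,\nu_i+\log_2\frac{8}{\eps\,\pi_i}
\]
mistakes on $L_i$. A randomized algorithm meets the same deadlines with probability one, and satisfies the same bound in expectation with $\ln$ in place of $\log_2$.
\end{theorem}

To state optimality we need a scale for deadlines. No function of $i$ alone works for all collections, because two languages can have an arbitrarily large finite intersection. The right scale turns out to be how far down the list one looks before fixing a deadline. For a non-decreasing $\phi:\N\to\N$ with $\phi(j)\ge j$, a \emph{deadline rule with lookahead $\phi$} computes the deadline of $L_j$ as an arbitrary function of $(L_1,\ldots,L_{\phi(j)})$. The guarantees of \citet{CP1,CP2} have $\phi(j)=j$. Write
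\[
\psi(i)=|\{j:\phi(j)<i\}|,
\]
and let $d_n$ be the size of the largest finite intersection of languages among $L_1,\ldots,L_n$.

\begin{theorem}[Optimal Trade-off]
\label{thm:intro-main}
Fix a lookahead $\phi$. Let $\beta=2$ for deterministic algorithms and $\beta=e$ for randomized ones.
\begin{enumerate}
\item Every collection has an algorithm that meets the deadline $\max(\phi(i),d_{\phi(i)}+1)$ on $L_i$ and makes at most $(1+o(1))(\psi(i)+\log_\beta i)$ mistakes on $L_i$.
\item For every deadline rule with lookahead $\phi$, there is a collection on which every algorithm meeting these deadlines makes at least $(1-o(1))(\psi(i)+\log_\beta i)$ mistakes on $L_i$, for infinitely many $i$.
\end{enumerate}
\end{theorem}

The $o(1)$ terms are as $i\to\infty$, and do not depend on the collection. Here are some values, up to these terms.
\begin{center}
\begin{tabular}{lccccc}
\toprule
Lookahead $\phi(j)$ & $j$ & $2j$ & $j^2$ & $2^j$ & $2^{2^j}$\\
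\midrule
Deterministic mistakes & $i$ & $i/2$ & $\sqrt i$ & $2\log_2 i$ & $\log_2 i$\\
Randomized mistakes & $i$ & $i/2$ & $\sqrt i$ & $\log_2 i+\ln i$ & $\ln i$\\
\bottomrule
\end{tabular}
\end{center}
Thus $O(\log i)$ mistakes can be guaranteed if and only if $\phi(j)\ge c^{\,j}$ for some $c>1$ and all large $j$. Randomization improves the logarithmic term, but not the term caused by the deadlines.

One may also wish to favor some languages over others. In Section~\ref{sec:frontier} we characterize, up to a factor $1+o(1)$, \emph{all} sequences of mistake bounds that can be guaranteed with a given lookahead. These results concern guarantees that hold for every collection. In Section~\ref{sec:given} we complement them with a recursive description of what deterministic algorithms can achieve on one given collection. It is exact for a class containing all staircases, and holds in general up to an arbitrarily slowly growing additive term. We do not determine the lower-order terms in Theorem~\ref{thm:intro-main}, and we make no claims about computational efficiency.

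\section{Preliminaries}
\label{sec:prelims}

Fix a countably infinite universe $U$. A language is an infinite subset of $U$, and a collection is a sequence of languages, possibly with repeats. We write $\N=\{1,2,\ldots\}$, $\N_0=\N\cup\{0\}$ and $[n]=\{1,\ldots,n\}$. An intersection of no languages is $U$, and a maximum over an empty set is $0$.

We use the conventions of \citet{KPR}. An \emph{enumeration} $x_1,x_2,\ldots$ of $L$ lists each string of $L$ exactly once. In round $s=0,1,2,\ldots$, the algorithm has seen $x_1,\ldots,x_s$, whose set we denote by $S_s$. It outputs a string $z_s\in U\setminus S_s$, and then receives $x_{s+1}$. It is never told whether $z_s$ was valid. A deterministic algorithm is any map from inputs to outputs, and a randomized algorithm is any map from inputs to distributions over outputs. A language is \emph{consistent} in round $s$ if it contains $S_s$. Note that the input so far can be extended to an enumeration of any consistent language.

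\begin{definition}[Deadlines and Mistakes \citep{LRT,KPR}]
An algorithm \emph{meets the deadline} $T\in\N_0$ on $L$ if $\Pr[z_s\in L]=1$ for every enumeration of $L$ and every $s\ge T$. Its \emph{number of mistakes} on $L$ is the supremum of $\sum_{s\ge0}\Pr[z_s\notin L]$ over enumerations of $L$.
\end{definition}

Non-uniform generation means meeting some finite deadline on each language. Throughout, a statement involving $\beta$ is asserted for deterministic algorithms with $\beta=2$, and for randomized algorithms with $\beta=e$.

\subsection{Prior Guarantees}

\paragraph{Generation times.} The number $d_i$ is the closure dimension of $(L_1,\ldots,L_i)$, which governs the guarantee of \citet{LRT}. \citet{CP1} meet the deadlines $\max(i,m(L_i)+1)$, where $m(L_i)\le d_i$ counts only the intersections that involve $L_i$. \citet{CP2} lower $m(L_i)$ to a value $m^\star_i$, recalled in Section~\ref{sec:sort}. They show that an algorithm that beats $m^\star_i+1$ on one language must do worse than $m^\star_j+1$ on another.

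\paragraph{Mistake bounds.} \citet{KPR} adapt a rule of \citet{Joshi}: output the string of largest total weight, and double the weight of each surviving language that the output missed. For $N$ languages this makes at most $\lfloor\log_2N\rfloor$ mistakes, which is tight, and it is compatible with the optimal common deadline. For countable collections it makes $O(\log i)$ mistakes. Their Theorem~6.4 gives a collection on which deadlines of order $\max(i,m(L_i))$ force linearly many mistakes.

\paragraph{Staircases.} In a staircase, $L_i$ consists of the first $i$ of a sequence of disjoint finite blocks, together with an infinite private part. \citet{LZ} describe all Pareto-optimal deterministic guarantees for these collections, in terms of one binary choice per block. This is the closest earlier result to ours.

\subsection{Other Related Work}

\citet{LRT2} characterize the optimal uniform mistake bound of a class by mistake-forcing trees, which answers a different question of \citet{KPR}. \citet{JKO} and \citet{LHS} study the computational cost of mistake-bounded generation. \citet{BC} study uniform generation times for finite collections with noise, prompts and feedback.

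\section{Trading Generation Time for Mistakes}
\label{sec:upper}

The following example shows how deadlines cause mistakes. It will also drive our lower bounds.

\begin{example}
\label{ex:main}
Split $U$ into three infinite sets $X=\{u_1,u_2,\ldots\}$, $Y=\{y_1,y_2,\ldots\}$ and $F$. For $k,P\ge1$, consider the languages $E_1,\ldots,E_k,K$, where
\[
E_j=X\cup\{y_1,\ldots,y_{j-1}\},\qquad K=\{u_1,\ldots,u_P\}\cup\{y_1,\ldots,y_k\}\cup F.
\]
\end{example}

Suppose that each $E_j$ has deadline at most $P$, and that the input begins $u_1,\ldots,u_P,y_1,\ldots,y_k$. In round $P+j-1$ the output must be an unseen string of $E_j$, and no such string is in $K$. The next input then eliminates $E_j$. So each of these $k$ deadlines costs $K$ one mistake.

Now postpone all deadlines to $P+k$. While $K$ is consistent, output its first unseen string in the order displayed, and afterwards output from $X$. This never errs on $K$. It errs on $E_j$ only in the one round in which the strings seen are exactly $E_j\cap K$.

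In general, one might run the doubling rule on the outputs that respect the deadlines. The total weight can then double whenever the input eliminates a language whose deadline has passed. The resulting bound charges $L_i$ for every deadline earlier than its own. If the deadlines increase with $i$, that is $i-1$ mistakes, however far they are postponed. We need the charges to stop at $t^\star_i$ rather than at $T_i$. Insertion sort supplies the output that makes this possible.

\subsection{A Common String from Insertion Sort}
\label{sec:sort}

We recall the procedure of \citet{CP2}. For a list $\Lambda$ of indices and an index $i$ in it, let $c_\Lambda(i)$ be the largest size of a finite intersection $\bigcap_{j\in E}L_j$, where $E$ consists of $i$ and some of the indices before it in $\Lambda$.

\paragraph{Procedure.} Start with an empty list $\Lambda$. For $n=1,2,\ldots$:
\begin{enumerate}
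\item Append $n$ to $\Lambda$.
\item While $n$ has an immediate predecessor $j$ and $c_\Lambda(n)\le m^\star_j$, swap $n$ and $j$.
\item Set $m^\star_n=c_\Lambda(n)$, and call the current list $\Lambda_n$.
\end{enumerate}

Fix any non-decreasing unbounded $g:\N\to\N$, and put
\[
t^\star_i=\max(g(i),\,m^\star_i+1).
\]
Since $g$ can equal $1$ on any finite prefix, these times can match the Pareto-optimal sequence on as long a prefix as we like. Note that $m^\star_i\le d_i$, and that $t^\star_i$ depends on the collection only through $L_1,\ldots,L_i$.

The next claim is the invariant of \citet{CP2}, in the form given by \citet{LZ}, who repaired a degenerate case of the original statement. We include the proof for completeness.

\begin{claim}[Common string]
\label{claim:common}
For every finite $S\subseteq U$, the languages $L_i$ with $S\subseteq L_i$ and $t^\star_i\le|S|$ have infinite intersection.
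\end{claim}
\begin{proof}
We first show that $c_{\Lambda_n}(j)\le m^\star_j$ for all $j\le n$. This holds for $n=j$. Afterwards, $j$ gains a predecessor only when a new index $n$ is swapped past it. Any set $E$ that newly counts towards $c_\Lambda(j)$ contains $n$, and so it counted towards $c_\Lambda(n)$ just before the swap. The swap took place because $c_\Lambda(n)\le m^\star_j$, so the bound is preserved.

Now let $E$ be the set of indices in the claim. It is finite because $g(i)\to\infty$, and we may assume that it is non-empty. Let $n=\max E$, and let $i$ be the member of $E$ that comes last in $\Lambda_n$. If the intersection were finite, we would have $|S|\le c_{\Lambda_n}(i)\le m^\star_i<t^\star_i\le|S|$.
\end{proof}

\subsection{Choosing One Output}

In each round we will choose between a weighted vote and the common string of Claim~\ref{claim:common}. We represent the second option by a symbol $\bot$, which counts as a member of every language but carries a price $\kappa$.

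\begin{claim}[Weighted vote with a priced option]
\label{claim:vote}
Let $Z\subseteq U$, let $v_i\ge0$ be weights with $V=\sum_iv_i<\infty$, and let $\kappa\ge0$ and $\eta>0$. There is a finitely supported distribution $\mu$ on $Z\cup\{\bot\}$, which is a point mass if $\beta=2$, with the following property. Writing $p=\mu(\bot)$ and $q_i=\mu(Z\setminus L_i)$, every $x\in Z\cup\{\bot\}$ satisfies
\begin{equation}
\label{eq:vote}
\sum_{i:\,x\in L_i}v_i\,\beta^{q_i}\;\le\;V+\kappa\,(\Ind[x=\bot]-p)+\eta .
\end{equation}
\end{claim}

Without $\bot$, the case $\beta=2$ is the argument of \citet{Joshi}. The case $\beta=e$ uses a first-order condition, much like the one for log-optimal portfolios \citep{CT}.

\begin{proof}
Let $\beta=2$. Give $z\in Z$ the cost $c(z)=\sum_{i:z\notin L_i}v_i$, and give $\bot$ the cost $\kappa$. Put all the mass on an option whose cost is within $\eta$ of the infimum. Suppose that this option is some $z\in Z$, so that $p=0$. For $x\in Z$, the left side of \eqref{eq:vote} is at most $V-c(x)+c(z)\le V+\eta$. For $x=\bot$, it is $V+c(z)\le V+\kappa+\eta$. Suppose instead that the option is $\bot$, so that $p=1$ and all $q_i=0$. For $x\in Z$, the left side is $V-c(x)\le V-\kappa+\eta$. For $x=\bot$, it is $V$.

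Let $\beta=e$. Choose $\delta\in(0,1]$ with $\delta(1+eV/2)\le\eta$. Among finitely supported distributions, choose $\mu$ within $\delta^2$ of the infimum of
\[
G(\mu)=\sum_iv_ie^{q_i}+\kappa p .
\]
Fix $x$, and let $H(t)$ be the value of $G$ at the mixture that gives weight $1-t$ to $\mu$ and weight $t$ to $x$. Since $V<\infty$ we may differentiate termwise, and $H''\le eV$ on $[0,1]$. Hence
\[
-\delta^2\le H(\delta)-H(0)\le\delta H'(0)+eV\delta^2/2,
\]
and so $H'(0)\ge-\eta$. On the other hand,
\[
H'(0)=\sum_iv_ie^{q_i}(1-q_i)-\sum_{i:\,x\in L_i}v_ie^{q_i}+\kappa(\Ind[x=\bot]-p).
\]
The first sum is at most $V$ because $e^q(1-q)\le1$. This gives \eqref{eq:vote}.
\end{proof}

The price will be set using the following inequality.

\begin{claim}[Setting the price]
\label{claim:price}
For $\eps\in(0,1]$, put
\begin{equation}
\label{eq:params}
\gamma=\frac{\eps}{4},\qquad \sigma=\frac{\gamma}{1-\gamma},\qquad \theta=\frac{\beta^\sigma-1}{\sigma}.
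\end{equation}
Then for all $r\ge0$, $p\in[0,1]$ and $\xi\in\{0,1\}$,
\[
\frac{\big(r\,\beta^{\,p-(1+\eps)\xi}\big)^\gamma-1}{\gamma}\;\le\;r-1+\theta\,(p-\xi).
\]
\end{claim}
\begin{proof}
Let $\lambda=\beta^{\,p-(1+\eps)\xi}$. By the weighted AM--GM inequality,
\[
(r\lambda)^\gamma=r^\gamma(\lambda^\sigma)^{1-\gamma}\le\gamma r+(1-\gamma)\lambda^\sigma .
\]
So the left side of the claim is at most $r-1+(\lambda^\sigma-1)/\sigma$. Put $\alpha=\sigma\ln\beta$, and note that $0<\alpha\le\eps/3$. It remains to show that
\[
e^{\alpha(p-(1+\eps)\xi)}-1\le(e^\alpha-1)(p-\xi).
\]
The left side is convex in $p$ and the right side is affine, so it suffices to check $p\in\{0,1\}$. For $\xi=0$, both cases are equalities. For $\xi=1$ and $p=1$, we need $e^{-\eps\alpha}\le1$, which is clear. For $\xi=1$ and $p=0$, we need $e^\alpha+e^{-(1+\eps)\alpha}\le2$. Indeed,
\[
e^\alpha+e^{-(1+\eps)\alpha}\le(1+\alpha+\alpha^2)+\big(1-(1+\eps)\alpha+2\alpha^2\big)=2-\alpha(\eps-3\alpha)\le2.\qedhere
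\]
\end{proof}

\subsection{The Generation Algorithm}

Fix deadlines $T_i\ge t^\star_i$, positive weights $\pi_i$ with $\sum_i\pi_i\le1$, and a sequence $1\ge\eps_1\ge\eps_2\ge\cdots>0$. In round $s$, call a consistent language $L_i$ \emph{ready} if $t^\star_i\le s$, and \emph{waiting} otherwise. Call it \emph{due} if $T_i\le s$. Every due language is ready.

Let $Z_s$ be the set of unseen strings that belong to all due languages. By Claim~\ref{claim:common}, some unseen string $z^\star_s$ belongs to all ready languages. In particular, $z^\star_s\in Z_s$. We call round $s$ an \emph{upset} if $x_{s+1}\notin Z_s$, which means that $x_{s+1}$ eliminates a due language.

\paragraph{Algorithm.} Keep a weight $w_i$ for each consistent language, initially $\pi_i/2$, and a counter $k$, initially $1$. In round $s$, do the following.
\begin{enumerate}
\item Let $a$ be the total weight of the ready languages, and $b$ that of the waiting languages. Define $\gamma$ and $\theta$ by \eqref{eq:params} with $\eps=\eps_k$.
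\item If no language is waiting, output $z^\star_s$. Otherwise, apply Claim~\ref{claim:vote} with $Z=Z_s$, $\kappa=\theta b^\gamma$, $\eta=2^{-s-2}$ and
\[
v_i=\begin{cases}w_i&\text{if $L_i$ is ready,}\\ b^{\gamma-1}w_i&\text{if $L_i$ is waiting,}\\ 0&\text{if $L_i$ is inconsistent.}\end{cases}
\]
Output a sample from $\mu$, replacing $\bot$ by $z^\star_s$.
\item Receive $x_{s+1}$, and discard the languages that do not contain it. Multiply each remaining $w_i$ by $\beta^{\Pr[z_s\notin L_i]}$.
\item If the round was an upset, also multiply by $\beta^{-(1+\eps_k)}$ the weight of each remaining language that was waiting in round $s$. Then increase $k$ by one.
\end{enumerate}

The weights depend only on the input, even when the algorithm is randomized. Step~4 forgives each waiting language slightly more than one mistake per upset. Ready languages receive no such allowance, so we must show that upsets do not harm them. For this we use a potential that is linear in the ready weight and concave in the waiting weight. Let
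\[
f_\gamma(b)=\frac{b^\gamma-1}{\gamma},\qquad \Phi_s=a+f_\gamma(b),
\]
where $a$, $b$ and $\gamma$ are the values in Step~1 of round $s$. For $b\in[0,1]$ we have $f_\gamma(b)=-\int_b^1t^{\gamma-1}\,dt$. So on this interval $f_\gamma$ has slope at least $1$, and lowering $\gamma$ does not increase it.

\begin{claim}[Potential maintained]
\label{claim:potential}
On every input, $\Phi_s\le-2^{-s-1}$ for all $s\ge0$. In particular, $b<1$ and $a\le1/\gamma$ in every round.
\end{claim}
\begin{proof}
The last sentence follows from $\Phi_s<0$, since $a\ge0$ and $f_\gamma(b)\ge-1/\gamma$. It also shows that the weights in Step~2 have finite sum $V=a+b^\gamma$.

We use induction on $s$. Initially $a+b\le1/2$, and so $\Phi_0\le a+b-1\le-1/2$. Assume the bound for $s$. Let $a'$ and $b'$ be the total weights, after Step~4, of the surviving languages that were ready and waiting, respectively, in round $s$. With the value of $\gamma$ from round $s$, we claim that
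\begin{equation}
\label{eq:step}
a'+f_\gamma(b')\le a+f_\gamma(b)+2^{-s-2}.
\end{equation}

If no language is waiting, the output lies in all consistent languages. Then $a'\le a$ and $b'=b=0$, so \eqref{eq:step} holds. Otherwise, let $\xi$ be $1$ if the round is an upset and $0$ if not, and put
\[
r=\frac1b\sum_{\substack{L_i\text{ waiting}\\ x_{s+1}\in L_i}}w_i\,\beta^{q_i},
\]
using the weights from before the update. Since $z^\star_s$ lies in every ready language, $\Pr[z_s\notin L_i]=q_i$ for ready $L_i$. Apply \eqref{eq:vote} with $x=x_{s+1}$ if $\xi=0$. If $\xi=1$, apply it with $x=\bot$, and drop the terms of the discarded languages. In both cases $a'+b^\gamma r\le a+b^\gamma+\theta b^\gamma(\xi-p)+2^{-s-2}$, that is,
\begin{equation}
\label{eq:ready}
a'-a\le-b^\gamma\big(r-1+\theta(p-\xi)\big)+2^{-s-2}.
\end{equation}
For waiting $L_i$ we have $\Pr[z_s\notin L_i]\le q_i+p$. Hence $b'\le b\,r\,\beta^{\,p-(1+\eps)\xi}$, with $\eps$ as in Step~1. Claim~\ref{claim:price} now gives
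\begin{equation}
\label{eq:waiting}
f_\gamma(b')-f_\gamma(b)=b^\gamma\,\frac{(b'/b)^\gamma-1}{\gamma}\le b^\gamma\big(r-1+\theta(p-\xi)\big).
\end{equation}
Adding \eqref{eq:ready} and \eqref{eq:waiting} proves \eqref{eq:step}.

By the inductive hypothesis, $a'+f_\gamma(b')\le-2^{-s-2}$, and so $b'<1$. Two changes turn this quantity into $\Phi_{s+1}$. First, the languages with $t^\star_i=s+1$ become ready, which moves weight from $b'$ to $a'$. This does not increase the sum, because $f_\gamma$ has slope at least $1$ on $[0,1]$. Second, $\gamma$ may decrease, which does not increase it either.
\end{proof}

\begin{theorem}[Deadlines and Mistakes]
\label{thm:upper}
Let $\nu_i=|\{j:T_j<t^\star_i\}|$ and $\rho_i=1+|\{j:T_j<T_i\}|$. For every $i$, the algorithm above meets the deadline $T_i$ on $L_i$, and its number of mistakes on $L_i$ is at most
\[
\nu_i+\sum_{k=1}^{\nu_i}\eps_k+\log_\beta\frac{8}{\pi_i\,\eps_{\rho_i}}.
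\]
\end{theorem}
\begin{proof}
Both counts are finite, since $T_j\ge g(j)\to\infty$. Fix an enumeration of $L_i$. The output always lies in $Z_s$, and $Z_s\subseteq L_i$ for $s\ge T_i$. So the deadline is met, and it remains to bound $M=\sum_{s<T_i}\Pr[z_s\notin L_i]$.

An upset in round $s$ eliminates some index $j$ with $T_j\le s$, and no index is eliminated twice. So there are at most $\nu_i$ upsets in the rounds $s<t^\star_i$, which are the rounds in which $L_i$ is waiting. Likewise, the counter is at most $\rho_i$ at the start of round $T_i$. At that point $L_i$ is ready, and Claim~\ref{claim:potential} gives
\[
\frac{\pi_i}{2}\,\beta^{\,M-\sum_{k=1}^{\nu_i}(1+\eps_k)}\;\le\;w_i\;\le\;a\;\le\;\frac1\gamma\;\le\;\frac4{\eps_{\rho_i}}.
\]
Taking logarithms completes the proof.
\end{proof}

Theorem~\ref{thm:intro-delay} is the case in which all $\eps_k$ equal $\eps$.

\begin{remark}
The proof uses the times $t^\star_i$ only through Claim~\ref{claim:common} and the fact that they tend to infinity. Larger times would also work, but they admit fewer deadlines and can only increase each $\nu_i$. If $m^\star_i\to\infty$, the choice $g(i)=1+\min_{j\ge i}m^\star_j$ gives $t^\star_i=m^\star_i+1$ for all $i$. The range of Theorem~\ref{thm:upper} then starts at exactly Pareto-optimal deadlines.
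\end{remark}

\section{The Optimal Trade-off}
\label{sec:frontier}

Fix a lookahead $\phi$, and set $\phi(0)=0$. The function $\psi$ is non-decreasing and unbounded. It splits the indices into finite, possibly empty, \emph{levels}
\[
W_k=\{i:\psi(i)=k\}=\{\phi(k)+1,\ldots,\phi(k+1)\},\qquad k\ge0.
\]

\begin{definition}[Attainable Mistake Bounds]
A sequence $M=(M_1,M_2,\ldots)$ of non-negative reals is \emph{attainable with lookahead $\phi$} if some deadline rule with lookahead $\phi$ has the following property. For every collection, some algorithm meets all deadlines given by the rule, and makes at most $M_i$ mistakes on each $L_i$.
\end{definition}

Let $N_i=|\{j\in W_{\psi(i)}:M_j\le M_i\}|$ be the rank of $M_i$ within its level. We will show that, up to a factor $1+o(1)$, attainability is equivalent to the condition
\begin{equation}
\label{eq:cond}
M_i\ge\psi(i)+\log_\beta N_i-1\qquad\text{for all }i.
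\end{equation}
So the only freedom is to order each level. The $N$-th language of level $k$ then costs $k+\log_\beta N$ mistakes.

\subsection{Sufficiency of the Condition}

\begin{theorem}[Sufficient Condition]
\label{thm:sufficient}
If $M$ satisfies \eqref{eq:cond}, then some sequence $M'$ with $M'_i\le(1+o(1))M_i$ is attainable with lookahead $\phi$. The deadline rule is $T_j=\max_{i\le\phi(j)}t^\star_i$.
\end{theorem}
\begin{proof}
This rule has lookahead $\phi$, and $T_j\ge t^\star_j$. If $T_j<t^\star_i$ then $\phi(j)<i$, so $\nu_i\le\psi(i)$. The deadlines are non-decreasing, so $\rho_i\le i$.

Sort each level by the values $M_i$, breaking ties arbitrarily, and let $n_i\le N_i$ be the position of $i$. Put
\[
\pi_i=\frac{1}{(\psi(i)+1)(\psi(i)+2)}\cdot\frac{c_0}{n_i\ln^2(n_i+1)},\qquad \eps_k=\frac1{1+\psi(k)},
\]
where $1/c_0=\sum_{n\ge1}1/(n\ln^2(n+1))$. Summing level by level shows that $\sum_i\pi_i\le1$. Write $Q_i=\psi(i)+\log_\beta N_i$. Since $\eps_{\rho_i}\ge\eps_i=1/(1+\psi(i))$, Theorem~\ref{thm:upper} bounds the mistakes on $L_i$ by
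\[
M'_i=Q_i+\sum_{k=1}^{\psi(i)}\eps_k+O(\log(Q_i+2)),
\]
with an absolute implied constant. Now $\eps_k\to0$ and $Q_i\ge\psi(i)\to\infty$, so $M'_i=(1+o(1))Q_i$. Finally, $Q_i\le M_i+1$ by \eqref{eq:cond}.
\end{proof}

The sequence $M_i=\psi(i)+\log_\beta i$ is strictly increasing, so it has $N_i\le i$ and satisfies \eqref{eq:cond}. With $g(i)=i$, the rule above gives $T_j\le\max(\phi(j),d_{\phi(j)}+1)$. This proves the first part of Theorem~\ref{thm:intro-main}.

\begin{remark}
With the same deadlines, the choices $\eps_k=1/k$ and $\pi_i=1/(i(i+1))$ give $\psi(i)+O(\log(i+1))$ mistakes. This is the sharper form when $\psi$ grows polynomially.
\end{remark}

\subsection{Impossibility of a Better Trade-off}

We extend Example~\ref{ex:main} by replacing $K$ with $N$ languages that still cannot be told apart after the $k$ forced mistakes. For this second phase we use the binary tree of \citet{KPR} in the deterministic case, and a random elimination order, as in \citet{JKO}, in the randomized case. It is important that the languages $E_j$ do not depend on $P$.

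\begin{claim}[The two costs add]
\label{claim:gadget}
For all $k\ge0$ and $N,P\ge1$, there are languages $K_1,\ldots,K_N$ with the following property. Every algorithm that meets the deadline $P$ on each of $E_1,\ldots,E_k$ makes at least $k+\log_\beta N-1$ mistakes on some $K_\ell$.
\end{claim}
\begin{proof}
Let $K_\ell=\{u_1,\ldots,u_P\}\cup\{y_1,\ldots,y_k\}\cup F_\ell$. Each $F_\ell\subseteq F$ consists of an infinite private set and finitely many further strings, specified below. The input begins $u_1,\ldots,u_P,y_1,\ldots,y_k$. For $1\le j\le k$, the language $E_j$ is consistent in round $P+j-1$, and its deadline has passed. So with probability one, the output lies in $X\setminus\{u_1,\ldots,u_P\}$. This gives $k$ mistakes on every $K_\ell$ before round $P+k$.

\emph{Deterministic algorithms.} Let $h=\lfloor\log_2N\rfloor$, and label $2^h$ of the languages by the binary words of length $h$. For each non-empty word $v$ of length at most $h$, put a new string $r_v$ into the languages whose label begins with $v$. Starting from the empty word, we maintain a word $v$ such that the strings seen since the initial segment are the $r_{v'}$ for non-empty prefixes $v'$ of $v$.

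Suppose that $|v|<h$. A language whose label begins with $v0$ and one whose label begins with $v1$ have no unseen string in common. So for some $v''\in\{v0,v1\}$, the current output lies in no language whose label begins with $v''$. Present $r_{v''}$, and replace $v$ by $v''$. After $h$ steps, the language labeled $v$ is consistent and has suffered $k+h$ mistakes.

\emph{Randomized algorithms.} For each non-empty $A\subseteq[N]$, put a new string $r_A$ into the languages $K_\ell$ with $\ell\in A$. Draw a uniformly random ordering of $[N]$. Let $A_m$ be the set of its first $m$ elements, and let the target be the language indexed by its first element. For $m=N,N-1,\ldots,2$, present the unseen strings of the finite set $\bigcap_{\ell\in A_m}K_\ell$, following a fixed order on $U$. Consider the output that follows stage $m$. These outputs occur in distinct rounds, because $r_{A_m}$ is new at stage $m$.

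The output after stage $m$ misses at least one $K_\ell$ with $\ell\in A_m$, since their intersection has been exhausted. Its distribution depends only on $A_N,\ldots,A_m$, and given these sets, the target index is uniform in $A_m$. So it is a mistake with probability at least $1/m$. Averaged over orderings, the total is at least $k+\sum_{m=2}^N1/m\ge k+\ln N-1$. Some fixed ordering attains this average.
\end{proof}

\begin{theorem}[Necessary Condition]
\label{thm:necessary}
Every sequence $M$ that is attainable with lookahead $\phi$ satisfies \eqref{eq:cond}.
\end{theorem}
\begin{proof}
Fix a deadline rule witnessing attainability, and an index $i$. Let $k=\psi(i)$ and $W=\{j\in W_k:M_j\le M_i\}$. Set $L_j=E_j$ for all $j\le\phi(k)$. This determines the deadlines of $L_1,\ldots,L_k$, whatever the later languages are. Let $P\ge1$ be at least all these deadlines. Every index in $W$ exceeds $\phi(k)$, so we may place the languages of Claim~\ref{claim:gadget}, with $N=N_i$, at these indices. Fill the other positions arbitrarily. The claim shows that some $j\in W$ has $M_j\ge k+\log_\beta N_i-1$, and $M_i\ge M_j$.
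\end{proof}

The collection in this proof depends on $i$. The next result uses a single collection, and so also excludes better bounds whose constants depend on the collection. It implies the second part of Theorem~\ref{thm:intro-main}.

\begin{proposition}[One Hard Collection]
For every deadline rule with lookahead $\phi$, there is a collection with the following property. Every algorithm that meets all but finitely many of the deadlines makes at least $\psi(i)+\log_\beta i-O(\log\psi(i))$ mistakes on $L_i$, for infinitely many $i$.
\end{proposition}
\begin{proof}
Call $k\ge2$ \emph{wide} if $|W_k|\ge\phi(k+1)/k^2$. There are infinitely many wide $k$. Otherwise $\phi(k)/\phi(k+1)>1-k^{-2}$ for all large $k$, and since $\prod_{k\ge2}(1-k^{-2})>0$, the function $\phi$ would be bounded.

We build the collection in stages. Suppose that $L_1,\ldots,L_n$ have been defined, starting with $n=0$. Choose a wide $k\ge2^n$, and set $L_{n+j}=E_j$ for $1\le j\le\phi(k)-n$. This determines the deadlines of $L_{n+1},\ldots,L_k$. Let $P\ge1$ be at least all of them. At the indices in $W_k$, place the languages given by Claim~\ref{claim:gadget} for the parameters $k-n$, $|W_k|$ and $P$. The next stage starts with $n=\phi(k+1)$.

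In all but finitely many stages, the algorithm meets the deadlines of $L_{n+1},\ldots,L_k$. In each such stage, for some $i\in W_k$, its number of mistakes on $L_i$ is at least
\[
k-n+\log_\beta|W_k|-1\;\ge\;k-\log_2k+\log_\beta i-2\log_\beta k-1 .
\]
Here we used $i\le\phi(k+1)$. Since $k=\psi(i)$, this is the stated bound.
\end{proof}

\section{The Trade-off for a Given Collection}
\label{sec:given}

A particular collection may allow better guarantees than the worst case. We now describe them for deterministic algorithms. The description is a backward induction on mistake budgets, in the spirit of \citet{FHMM} and \citet{LRT2}. It is finite for each prefix of the collection, because a choice arises only when the input has exhausted a finite intersection.

Fix $\mcC$ and any deadlines $T_i\in\N_0$. Let $\mcI_n$ be the family of finite sets that are intersections of languages among $L_1,\ldots,L_n$. For $I\in\mcI_n$ and $z\notin I$, let $\chi(I,z)\in\{0,1\}^n$ indicate the indices $i$ with $I\subseteq L_i$ and $z\notin L_i$. Call $z$ \emph{permitted} at $I$ if all these indices have $T_i>|I|$. Going from larger sets to smaller ones, define
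\[
\mcR_n(I)=\bigcup_{z\text{ permitted at }I}\Big(\chi(I,z)+\bigcap_{J\in\mcI_n,\;J\supsetneq I}\mcR_n(J)\Big),
\qquad \mcR_n=\bigcap_{I\in\mcI_n}\mcR_n(I).
\]
Here an empty intersection means $\N_0^n$. All these sets are upward closed subsets of $\N_0^n$.

\begin{claim}[Finite prefixes]
\label{claim:prefix}
Let $M_1,\ldots,M_n\in\N_0$. Some deterministic algorithm meets $T_i$ with at most $M_i$ mistakes on $L_i$, for all $i\le n$, if and only if $(M_1,\ldots,M_n)\in\mcR_n$.
\end{claim}
\begin{proof}
Suppose that the vector lies in $\mcR_n$. The algorithm keeps a budget $B\in\N_0^n$, initially this vector, such that $B\in\mcR_n(J)$ for all $J\in\mcI_n$ with $J\supseteq S_s$. If $S_s\notin\mcI_n$, the consistent languages among the first $n$ share an unseen string, which it outputs. If $S_s=I\in\mcI_n$, it outputs a permitted $z$ witnessing $B\in\mcR_n(I)$, and subtracts $\chi(I,z)$ from $B$. This preserves the invariant, respects the deadlines, and charges every mistake to the budget.

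Conversely, take such an algorithm. For a finite input $\mathbf x$, let $B(\mathbf x)_i$ be $M_i$ minus the number of rounds $s<|\mathbf x|$ with $S_s\subseteq L_i$ and $z_s\notin L_i$. This is always non-negative. We show by downward induction that $B(\mathbf x)\in\mcR_n(I)$ whenever $\mathbf x$ lists $I\in\mcI_n$. The output $z$ on $\mathbf x$ is permitted, and $B(\mathbf x)-\chi(I,z)\ge0$. For any $J\in\mcI_n$ with $J\supsetneq I$, extend $\mathbf x$ to a listing $\mathbf x'$ of $J$. Then $B(\mathbf x)-\chi(I,z)\ge B(\mathbf x')\in\mcR_n(J)$, and upward closure completes the induction. Since $(M_1,\ldots,M_n)\ge B(\mathbf x)$, this vector lies in every $\mcR_n(I)$.
\end{proof}

To pass to the whole collection, we admit languages gradually, as \citet{CP2} do.

\begin{theorem}[Frontier of a Given Collection]
\label{thm:given}
Let $T_i,M_i\in\N_0$ for all $i$. If a deterministic algorithm achieves these deadlines and mistake bounds on $\mcC$, then $(M_1,\ldots,M_n)\in\mcR_n$ for all $n$. Conversely, suppose that this condition holds.
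\begin{enumerate}
\item For every non-decreasing unbounded $\Delta:\N\to\N_0$, a deterministic algorithm achieves the deadlines $\max(T_i,\Delta(i))$ and the mistake bounds $M_i+\Delta(i)$.
\item If $L_i\cap L_j$ is finite for all $i\ne j$, as in every staircase, then a deterministic algorithm achieves $T_i$ and $M_i$ themselves.
\end{enumerate}
\end{theorem}
\begin{proof}
Necessity follows from Claim~\ref{claim:prefix}. For the converse, let $\mcG_n$ be the algorithm that the claim gives for the first $n$ languages. There are countably many pairs $(\mathbf x,i)$ of a finite input and an index. By a diagonal argument, we may pass to a subsequence of the $\mcG_n$ along which each bit $\Ind[\mcG_n(\mathbf x)\in L_i]$ is eventually constant. Let $\Pi(\mathbf x)$ be the set of $i$ for which its limit is $1$.

Along any enumeration of $L_i$, at most $M_i$ prefixes $\mathbf x$ have $i\notin\Pi(\mathbf x)$, and all of them are shorter than $T_i$. Indeed, a violation would involve finitely many prefixes, and so would also be committed by $\mcG_n$ for some $n\ge i$.

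For the first part, only finitely many $i$ have $\Delta(i)\le|\mathbf x|$. On input $\mathbf x$, output $\mcG_n(\mathbf x)$ for an $n$ at which the bits of all these $i$ have reached their limits. Additional mistakes on $L_i$ can then occur only in the $\Delta(i)$ rounds $s<\Delta(i)$.

For the second part, it suffices to find an unseen string that lies in $L_i$ for all $i\in\Pi(\mathbf x)$. This is immediate if $|\Pi(\mathbf x)|\le1$. Otherwise, the strings $\mcG_n(\mathbf x)$ eventually lie in a finite set $L_i\cap L_j$. One of them occurs infinitely often, and it has the required property.
\end{proof}

\begin{remark}
Pareto-optimal sequences of pairs $(T_i,M_i)$ can now be built by insertion. Having fixed the first $n-1$ pairs, give $L_n$ any coordinatewise minimal pair for which $(M_1,\ldots,M_n)\in\mcR_n$. The pair $(d_n+1,d_n+1)$ is always feasible, since from round $d_n+1$ on, the consistent languages among the first $n$ share an unseen string. By induction on $n$, no deterministic algorithm improves one entry of the resulting sequence without worsening another. Theorem~\ref{thm:given} matches this sequence on any finite prefix, by taking $\Delta=0$ there.
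\end{remark}

\end{document}
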